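\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{On the sets that determine the growth of holomorphic functions in Korenblum's algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterise the sampling sets for the Korenblum algebra $A^{-\infty}$, which were introduced by Horowitz, Korenblum and Pinchuk in 1997. These are the subsets of the unit disc on which every holomorphic function of polynomial growth attains its growth exponent. A geometric description was previously available only under rotational symmetry. Our criterion applies to arbitrary sets: one counts the points that can be resolved in each Whitney box, and the normalised sums of these counts along radii must diverge in measure. The corresponding condition on means, which resembles the classical density conditions, is not sufficient. The criterion holds for every slowly varying majorant, and it shows that sampling sets also detect the growth at each individual boundary point. On smoothly bounded pseudoconvex domains in $\bbC^d$, we obtain a characterisation in terms of analytic discs.
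\end{abstract}

\paragraph{Keywords} Korenblum algebra, sampling sets, growth of holomorphic functions, Blaschke products, analytic discs

\section{Introduction}

We are concerned with reading off the growth of a holomorphic function on the unit disc $\bbD$ from its modulus on a subset $E \subset \bbD$. Throughout, a \emph{majorant} is a non-decreasing, unbounded function $H : [0,1) \to [1,\infty)$ with
\begin{equation}\label{eq:slow}
    \lim_{r \to 1} \frac{H((1+r)/2)}{H(r)} = 1.
\end{equation}
We write $H(z) = H(|z|)$ and denote by $A_H$ the algebra of all $f \in \calO(\bbD)$ such that $\log|f| \leq C H$ for some constant $C$. The principal example is $H(r) = \log(\rme/(1-r))$, for which $A_H$ is the \emph{Korenblum algebra} $A^{-\infty}$ of functions of polynomial growth. All positive powers of this function are majorants as well.

The \emph{type} of $f \in A_H$ and its \emph{type on $E$} are
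\begin{equation}\label{eq:type}
    T(f) := \limsup_{|z| \to 1} \frac{\log|f(z)|}{H(z)}, \qquad T_E(f) := \limsup_{|z| \to 1,\ z \in E} \frac{\log|f(z)|}{H(z)}.
\end{equation}
Following Horowitz, Korenblum and Pinchuk \cite{HKP}, we call $E$ a \emph{sampling set} for $A_H$ if $T_E(f) = T(f)$ for all $f \in A_H$. This is the counterpart in the disc of a classical theme for entire functions, whose growth can often be determined on a lattice or a similar set \cite{Iyer,Pfluger}.

Which sets are sampling? Since the type of $f$ may be arbitrarily large, a sampling set cannot be uniformly separated. One therefore has to decide how much a cluster of points is worth, and how unevenly the clusters may be distributed. The present paper answers both questions and arrives at a necessary and sufficient condition.

\subsection{Overview of the literature on sampling in $A^{-\infty}$}

The zero sets of $A^{-\infty}$ were described by Korenblum \cite{Korenblum}, and its interpolating sequences by Bruna and Pascuas \cite{BP}. For the Banach spaces $A^{-p}$ of functions with $|f(z)| \lesssim (1-|z|)^{-p}$, sampling is governed by Seip's lower density \cite{Seip}.

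Sampling for $A^{-\infty}$ behaves differently. It is shown in \cite{HKP} that a set which is sampling for every $A^{-p}$ is sampling for $A^{-\infty}$, and that the converse fails. The same paper determines the sampling sets among the unions of concentric circles. Kh\^oi and Thomas \cite{KT} proved that sampling sets are weakly sufficient, meaning that they define the topology of $A^{-\infty}$, and that this implication is strict. Bonet and Doma\'nski \cite{BD} characterised the weakly sufficient sets that are rotation invariant. Abanin \cite{Abanin} described the sampling sets in the ball topologically, in terms of weak sufficiency for intermediate inductive limits, and extended the theorem on circles to several variables. More general weights are treated in \cite{HK}. To our knowledge, no geometric characterisation of general sampling sets has been given, even for sequences in the disc.

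For smaller classes, the analogous problem of finding the sets on which the supremum is attained has been solved. See Brown, Shields and Zeller \cite{BSZ} for $H^\infty$, Hayman and Lyons \cite{HL} for differences of positive harmonic functions, and Massaneda and Thomas \cite{MT} and Gardiner \cite{Gardiner} for the Nevanlinna class. In the last two papers, a Whitney box is weighted according to how well a given number of zeros can suppress a function on the sample points in the box. We use that idea as well.

\subsection{Main results}

Let $\calD_k$ be the partition of the unit circle $\bbT$ into $2^k$ half-open dyadic arcs, and let $J_k(\zeta)$ be the arc in $\calD_k$ containing $\zeta$. Put $r_k := 1 - 2^{-k}$ and $h_k := H(r_k)$. The \emph{Whitney box} over $J \in \calD_k$ is
\[
    Q_J := \{ r\zeta : \zeta \in J,\ r_k \leq r < r_{k+1} \}.
\]
With $\rho(a,b) := |a-b|/|1-\overline a b|$, we call a finite set $F \subset Q_J$ \emph{resolved} if
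\begin{equation}\label{eq:resolved}
    \prod_{b \in F \setminus \{a\}} \rho(a,b) \geq \rme^{-h_k} \qquad \text{for all } a \in F.
\end{equation}
We let $N_E(J)$ be the largest cardinality of a resolved subset of $E \cap Q_J$. For the Korenblum algebra, the right-hand side of \eqref{eq:resolved} is $2^{-k}/\rme$, and our main theorem takes the following form.

\begin{theorem}[Main theorem; cf.~Theorem~\ref{thm:main}]\label{thm:intro}
A set $E \subset \bbD$ is sampling for $A^{-\infty}$ if and only if, for all $\delta > 0$ and $M > 0$,
\[
    \lim_{n \to \infty} \max_{I \in \calD_n} \frac{1}{|I|} \bigg| \bigg\{ \zeta \in I : \frac1n \sum_{n \leq k \leq (1+\delta)n} N_E(J_k(\zeta)) \leq M \bigg\} \bigg| = 0.
\]
\end{theorem}

No separation, regularity or symmetry is assumed of $E$. The full statement covers every majorant and adds two equivalent conditions: a certain density of $E$, which can only be zero or one, is positive; and $E$ detects the type of every function at every single boundary point.

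\begin{example}[Rings; cf.~Section~\ref{sec:rings}]
Let $E$ consist of $2^k \nu_k$ equally spaced points on the circle $|z| = r_k$, for each $k \geq 1$. Then $E$ is sampling for $A^{-\infty}$ if and only if
\[
    \frac1n \sum_{n \leq k \leq (1+\delta)n} \min\{\nu_k, k\} \to \infty \qquad \text{for every } \delta > 0.
\]
\end{example}

In Section~\ref{sec:counter}, we show that $N_E(J)$ cannot be replaced by the number of points in $E \cap Q_J$, and that divergence in measure cannot be replaced by divergence of the mean.

Our second result concerns bounded pseudoconvex domains in $\bbC^d$ with $C^2$ boundary. Roughly, Theorem~\ref{thm:several} says that $E$ is sampling precisely when each point $w$ near the boundary is the centre of an analytic disc, most of whose boundary lies polynomially close to $E$ and at about the same logarithmic depth as $w$.

\begin{remark}[Scope]
Korenblum also asked for which sets $E$ every $f \in A^{-\infty}$ that is bounded on $E$ is bounded on $\bbD$; see \cite{MTPL}. This property and weak sufficiency are both weaker than sampling, and we do not characterise them here.
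\end{remark}

\subsection{Some preliminaries on the Green function}

The Green function of the disc is
\begin{equation}\label{eq:green}
    G(z,a) := \log \frac{1}{\rho(z,a)} = \frac12 \log\left( 1 + \frac{(1-|z|^2)(1-|a|^2)}{|z-a|^2} \right).
\end{equation}
For $R < 1$, the Green function $G_R(z,a) = G(z/R,a/R)$ of the disc $|z| < R$ therefore satisfies
\begin{equation}\label{eq:greenR}
    \frac12 \log\left( 1 + \frac{(R-|z|)(R-|a|)}{|z-a|^2} \right) \leq G_R(z,a) \leq G(z,a).
\end{equation}

The Whitney boxes have uniformly bounded hyperbolic diameter, so $G \gtrsim 1$ on $Q_J \times Q_J$. By \eqref{eq:resolved},
\begin{equation}\label{eq:Nbound}
    N_E(J) \lesssim h_k, \qquad J \in \calD_k.
\end{equation}
Each disc $\{z : \rho(z,a) < 1/2\}$ meets a bounded number of Whitney boxes, and its points satisfy $1-|z| > (1-|a|)/3$.

Let $P_Y$ denote the Poisson integral of the indicator function of $Y \subset \bbT$. There is an absolute constant $c_0 > 0$ such that $P_J \geq c_0$ on the \emph{Carleson box}
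\[
    S_J := \{ r\zeta : \zeta \in J,\ r_k \leq r < 1 \}, \qquad J \in \calD_k.
\]
Moreover,
\begin{equation}\label{eq:far}
    G(z,a) \lesssim P_J(z) \qquad \text{if } a \in Q_J \text{ and } \rho(z,a) \geq 1/2.
\end{equation}
Indeed, in this case $G(z,a) \lesssim 1 - \rho(z,a)^2 \leq 2|J|(1-|z|^2)/|1-\overline a z|^2$. For $\zeta \in J$, we have $|\zeta - a| \lesssim |J| \lesssim |1-\overline a z|$, and hence $|\zeta - z| \leq |1-\overline a z| + |\zeta - a| \lesssim |1 - \overline a z|$. This gives \eqref{eq:far}.

\subsection{Auxiliary results on holomorphic functions}

The following three theorems are needed only in several variables. An \emph{analytic disc} in a domain $\Omega$ is a holomorphic map $\phi$ from a neighbourhood of $\overline{\bbD}$ to $\Omega$.

\begin{theorem}[Poletsky \cite{Poletsky}]\label{thm:poletsky}
Let $\Omega \subset \bbC^d$ be a domain and let $\chi : \Omega \to [0,1]$ be upper semicontinuous. The infimum of $\int_\bbT \chi \circ \phi$ over all analytic discs $\phi$ in $\Omega$ with $\phi(0) = z$ is a plurisubharmonic function of $z$.
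\end{theorem}

\begin{theorem}[Ohsawa--Takegoshi \cite{OT}]\label{thm:OT}
For every bounded pseudoconvex domain $\Omega \subset \bbC^d$ there is a constant $C_\Omega$ with the following property. If $\varphi$ is plurisubharmonic on $\Omega$ and $\varphi(w) > -\infty$, then some $f \in \calO(\Omega)$ satisfies $f(w) = \rme^{\varphi(w)}$ and $\int_\Omega |f|^2 \rme^{-2\varphi} \leq C_\Omega$.
\end{theorem}

\begin{theorem}[Diederich--Forn\ae ss \cite{DF}]\label{thm:DF}
On every bounded pseudoconvex domain $\Omega \subset \bbC^d$ with $C^2$ boundary there is a continuous plurisubharmonic function $\psi < 0$ such that $-\psi \eqsim \operatorname{dist}(\cdot,\partial\Omega)^\eta$ for some $\eta > 0$.
\end{theorem}

We also use a standard condensation argument. Let $\Omega$ be a bounded domain and let $L \geq 1$ be a locally bounded function that tends to infinity at $\partial\Omega$. Define $A_L$, types and sampling sets as above, with $L$ in place of $H$.

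\begin{lemma}\label{lem:condensation}
Let $E \subset \Omega$, $0 < p < p'$ and $P, C > 0$. Suppose that there are $f_j \in \calO(\Omega)$ and $w_j \to \partial\Omega$ with
\[
    \log|f_j| \leq PL + C \text{ on } \Omega, \qquad \log|f_j| \leq pL + C \text{ on } E,
\]
and $\log|f_j(w_j)| \geq p' L(w_j)$. Then $E$ is not sampling for $A_L$.
\end{lemma}

\begin{proof}
The holomorphic functions for which $\sup_\Omega |f|\rme^{-PL} + \sup_E |f|\rme^{-pL}$ is finite form a Banach space contained in $A_L$, and $(f_j)$ is bounded in it. Fix $p'' \in (p,p')$. The continuous functionals $f \mapsto \rme^{-p''L(w_j)} f(w_j)$ have unbounded norms. By the uniform boundedness principle, they are unbounded at some $f$ in this space. Then $T(f) \geq p'' > p \geq T_E(f)$.
\end{proof}

\subsection{Notation and terminology}

Lebesgue measure on $\bbT$ is normalised to have mass one and is denoted by $|\cdot|$. We write $\#F$ for the cardinality of $F$. The arcs in $\calD_k$ are said to have \emph{generation} $k$. An upper limit along a set that does not accumulate at the point in question is $-\infty$. We write $X \lesssim Y$ if $X \leq CY$, and $X \eqsim Y$ if $X \lesssim Y \lesssim X$. In the disc, the implied constants are absolute. We will often use that $h_{k+1}/h_k \to 1$, which follows from \eqref{eq:slow}.

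\section{Main results}

Fix a majorant $H$ and a set $E \subset \bbD$. For $\delta > 0$, let $m(n,\delta)$ be the largest $k$ with $h_k \leq (1+\delta)h_n$, and put
\[
    W_{n,\delta}(\zeta) := \sum_{k=n}^{m(n,\delta)} \frac{N_E(J_k(\zeta))}{h_k}, \qquad \omega(I,\delta) := \frac{1}{|I|} \int_I \min\{1, W_{n,\delta}\} \quad (I \in \calD_n).
\]
Both quantities are non-decreasing in $\delta$. We define the \emph{density} of $E$ by
\[
    D_H(E) := \inf_{\delta > 0}\ \liminf_{n \to \infty}\ \min_{I \in \calD_n} \omega(I,\delta) \in [0,1].
\]

\subsection{Propagation of smallness from a truncated Carleson box}

In this subsection, we fix $0 < \delta \leq 1$ and $I \in \calD_n$ with $n \geq 1$, and we abbreviate $m = m(n,\delta)$, $W = W_{n,\delta}$ and $\omega = \omega(I,\delta)$. We show that, up to absolute constants, $\omega$ measures how much of the smallness of a bounded function on
\[
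    E_I := E \cap S_I \cap \{ |z| < r_{m+1} \}
\]
is passed on to the top of $S_I$.

Let $\calJ$ be the family of dyadic arcs $J \subset I$ of generation at most $m$. For $J \in \calJ$ of generation $k$, we have $h_n \leq h_k \leq 2h_n$, and we set
\[
    \gamma_J := \frac{N_E(J)}{h_k}, \qquad \Sigma_J := \sum_{J' \in \calJ,\ J' \supset J} \gamma_{J'}.
\]
Thus $W = \sum_{J \in \calJ} \gamma_J \one_J$ on $I$.

\begin{proposition}\label{prop:upper}
There is an absolute constant $c_1 > 0$ with the following property. Let $0 < \sigma \leq 1$ and $\sigma h_n \geq 4$. If $g \in \calO(\bbD)$ satisfies $|g| \leq 1$ on $\{|z| \leq r_{m+3}\}$ and $|g| \leq \rme^{-\sigma h_n}$ on $E_I$, then
\[
    \log|g(w)| \leq -c_1 \sigma \omega h_n, \qquad w \in Q_I.
\]
\end{proposition}

\begin{proof}
For $J \in \calJ$, choose a resolved set $F_J \subset E \cap Q_J$ with $N_E(J)$ elements, and choose $\theta_J \in [0,1]$ such that
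\[
    \theta_J \gamma_J = \min\{1,\Sigma_J\} - \min\{1, \Sigma_J - \gamma_J\}.
\]
By telescoping,
\begin{equation}\label{eq:telescope}
    \sum_{J \in \calJ} \theta_J \gamma_J \one_J = \min\{1,W\} \qquad \text{on } I.
\end{equation}
Let $R := r_{m+3}$ and define
\[
    U(z) := \sum_{J \in \calJ} \theta_J \sum_{a \in F_J} G_R(z,a), \qquad X := \bigcup_{J \in \calJ} \bigcup_{a \in F_J} \{ z : \rho(z,a) < \rme^{-h_n} \}.
\]

\emph{Step 1: $g$ is small on $\overline X$.} For $a \in F_J$, the disc $\{\rho(z,a) < 1/2\}$ lies in $\{|z| < R\}$. Schwarz's lemma gives $|g(z) - g(a)| \leq 4\rho(z,a)$ there. Hence $\overline X \subset \{|z| < R\}$, and
\begin{equation}\label{eq:onX}
    |g| \leq 5\rme^{-\sigma h_n} \leq \rme^{-\sigma h_n/2} \qquad \text{on } \overline X.
\end{equation}

\emph{Step 2: $U \leq C h_n$ outside $X$, with an absolute constant $C \geq 1$.} Let $|z| \leq R$ and $z \notin X$. Call $J \in \calJ$ \emph{near} if $\rho(z,a) < 1/2$ for some $a \in F_J$. The number of near arcs is bounded. For such an arc, let $a \in F_J$ minimise $\rho(z,a)$. The triangle inequality for $\rho$ gives $\rho(a,b) \leq 2\rho(z,b)$ for all $b \in F_J$. By \eqref{eq:resolved} and \eqref{eq:Nbound},
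\[
    \sum_{b \in F_J} G(z,b) \leq h_n + \sum_{b \in F_J \setminus \{a\}} \big( G(a,b) + \log 2 \big) \lesssim h_n.
\]
By \eqref{eq:far} and \eqref{eq:telescope}, the remaining arcs contribute at most a constant multiple of
\[
    \sum_{J \in \calJ} \theta_J N_E(J) P_J(z) \leq 2h_n \sum_{J \in \calJ} \theta_J \gamma_J P_J(z) \leq 2h_n.
\]
Since $G_R \leq G$, this proves the claim.

\emph{Step 3: $U \gtrsim \omega h_n$ on $Q_I$.} Let $w \in Q_I$ and $a \in F_J$. Then $R - |w| \geq |I|/4$, $R - |a| \geq |J|/4$ and $|w-a| \lesssim |I|$. By \eqref{eq:greenR}, $G_R(w,a) \gtrsim |J|/|I|$. Using \eqref{eq:telescope} again,
\[
    U(w) \gtrsim h_n \sum_{J \in \calJ} \theta_J \gamma_J \frac{|J|}{|I|} = \omega h_n.
\]

To conclude, consider $\log|g| + \sigma U/(2C)$ on $\{|z| < R\} \setminus \overline X$. It is subharmonic there. It is non-positive on the boundary, because $U$ vanishes on $|z| = R$ and because of Steps 1 and 2. The maximum principle and Step 3 give the assertion for $w \in Q_I \setminus \overline X$. For $w \in \overline X$, it follows from \eqref{eq:onX} and $\omega \leq 1$.
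\end{proof}

For the converse estimate, we need a small set of zeros that suppresses all of $E \cap Q_J$. It is provided by a variant of Fekete's construction.

\begin{lemma}\label{lem:fekete}
For every $J \in \calD_k$ there is a resolved set $F \subset E \cap Q_J$ such that $\sum_{a \in F} G(z,a) \geq h_k/2$ for all $z \in E \cap Q_J$.
\end{lemma}

\begin{proof}
For finite $F \subset E \cap Q_J$, put
\[
    \Phi(F) := h_k\, \#F - \sum_{\{a,b\} \subset F,\ a \neq b} G(a,b),
\]
where the sum is over unordered pairs. As $G \gtrsim 1$ on $Q_J \times Q_J$, the function $\Phi$ is bounded above. Choose $F$ with $\Phi(F) > \sup\Phi - 1/2$. Deleting a point that violates \eqref{eq:resolved} increases $\Phi$, so after finitely many deletions we may assume that $F$ is resolved. For $z \in (E \cap Q_J) \setminus F$,
\[
    h_k - \sum_{a \in F} G(z,a) = \Phi(F \cup \{z\}) - \Phi(F) < \frac12 \leq \frac{h_k}{2}.
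\]
For $z \in F$, the sum in the statement is infinite.
\end{proof}

Let $\zeta_I$ be the midpoint of $I$, and let $\Gamma_I := \{ (1-t)\zeta_I : |I|/16 \leq t \leq |I|/8 \}$.

\begin{proposition}\label{prop:lower}
There are $g \in \calO(\bbD)$ and $w \in \Gamma_I$ such that
\[
    |g| \leq 1 \text{ on } \bbD, \qquad |g| \leq \rme^{-h_n/2} \text{ on } E_I, \qquad \log|g(w)| \geq -C_1 \omega h_n,
\]
where $C_1$ is an absolute constant.
\end{proposition}

\begin{proof}
Call $J \in \calJ$ \emph{light} if $\Sigma_J \leq 1$, and let $Y$ be the union of the other arcs in $\calJ$. On $Y$, we have $W > 1$. An arc in $\calJ$ that contains a light arc is light, so $\sum_{J \text{ light}} \gamma_J \one_J \leq \min\{1,W\}$. Consequently,
\begin{equation}\label{eq:stopping}
    |Y| \leq \omega |I|, \qquad \sum_{J \text{ light}} N_E(J)\,|J| \leq 2h_n \omega |I|.
\end{equation}

For each light arc $J$, take the set $F_J$ given by Lemma~\ref{lem:fekete}; it has at most $N_E(J)$ elements. Let $g$ be the product of a finite Blaschke product and an outer function such that
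\[
    -\log|g(z)| = \sum_{J \text{ light}} \sum_{a \in F_J} G(z,a) + \frac{h_n}{2c_0} P_Y(z).
\]
Then $|g| \leq 1$. A point $z \in E_I$ lies in $Q_J$ for some $J \in \calJ$. If $J$ is light, then the double sum is at least $h_n/2$. Otherwise, $P_Y(z) \geq P_J(z) \geq c_0$. In both cases, $|g(z)| \leq \rme^{-h_n/2}$.

It remains to bound the average of $-\log|g|$ over $\Gamma_I$. The Poisson kernel at points of $\Gamma_I$ is at most $32/|I|$, so $P_Y \leq 32\omega$ there. If $a \in Q_J$ and $s := 1-|a|$, then \eqref{eq:green} gives
\[
    G((1-t)\zeta_I, a) \leq \frac12 \log\left( 1 + \frac{|I|\,|J|}{(t-s)^2} \right), \qquad \frac{|I|}{16} \leq t \leq \frac{|I|}{8}.
\]
If $|J| \leq |I|/32$, then $t - s \geq |I|/32$ and the right-hand side is $\lesssim |J|/|I|$. If $|I|/32 < |J| \leq |I|$, then its average in $t$ is bounded, and hence is again $\lesssim |J|/|I|$. By \eqref{eq:stopping}, the average of $-\log|g|$ over $\Gamma_I$ is $\lesssim \omega h_n$. This yields the point $w$.
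\end{proof}

\subsection{Main result: Characterisation of the sampling sets in the disc}

For $\xi \in \bbT$, define the \emph{local types} $T^\xi(f)$ and $T_E^\xi(f)$ by replacing $|z| \to 1$ with $z \to \xi$ in \eqref{eq:type}.

\begin{theorem}[Main theorem]\label{thm:main}
Let $H$ be a majorant and let $E \subset \bbD$. The following are equivalent.
\begin{enumerate}
    \item[(a)] $E$ is a sampling set for $A_H$.
    \item[(b)] $T_E^\xi(f) = T^\xi(f)$ for all $f \in A_H$ and all $\xi \in \bbT$.
    \item[(c)] $D_H(E) > 0$.
    \item[(d)] For all $\delta > 0$ and $M > 0$,
    \[
        \lim_{n \to \infty} \max_{I \in \calD_n} \frac{|\{ \zeta \in I : W_{n,\delta}(\zeta) \leq M \}|}{|I|} = 0.
    \]
\end{enumerate}
In particular, $D_H(E)$ is either zero or one.
\end{theorem}

\begin{remark}
For $A^{-\infty}$, we have $h_k = 1 + k\log 2$. Thus $m(n,\delta/2) \leq (1+\delta)n$ for large $n$, while $\lfloor (1+\delta)n \rfloor \leq m(n,\delta)$. On this range of generations, $h_k$ is comparable to $n$ with constants depending on $\delta$. Hence (d) is equivalent to the condition in Theorem~\ref{thm:intro}.
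\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We write $D = D_H(E)$.

\emph{(c) implies (b).} Let $f \in A_H$ be non-zero, let $\xi \in \bbT$, and put $\tau := T^\xi(f)$. Then $\tau \geq 0$: otherwise, $f$ would tend to zero on an arc of $\bbT$ and would vanish identically by reflection. Suppose that $T_E^\xi(f) < \tau - \sigma$ for some $\sigma \in (0,1]$.

Fix $\delta \in (0,1]$. Choose $\epsilon > 0$ such that, with $V := \{ z \in \bbD : |z-\xi| < \epsilon \}$,
\[
    \log|f| \leq (\tau+\delta)H \text{ on } V, \qquad \log|f| \leq (\tau-\sigma)H \text{ on } E \cap V.
\]
Choose $C_f > 0$ with $\log|f| \leq C_f H$ on $\bbD$, and set $A := 6C_f/\epsilon^2$ and $\Lambda := (\tau+\delta)(1+2\delta)$.

Every $w \in \bbD$ lies in $Q_I$ for some $n$ and some $I \in \calD_n$. Put $m = m(n,\delta)$. If $w$ is sufficiently close to $\xi$, then
\[
    S_I \subset V, \qquad \sigma h_n \geq 4, \qquad h_{m+3} \leq (1+2\delta)h_n, \qquad \omega(I,\delta) \geq D/2.
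\]
Consider
\[
    g(z) := f(z) \exp\big( -h_n(\Lambda + A(1 - \overline\xi z)) \big).
\]
We have $\Re(1-\overline\xi z) \geq |z-\xi|^2/2$ on $\bbD$. On $\{|z| \leq r_{m+3}\}$, the function $\log|f|$ is at most $\Lambda h_n$ inside $V$ and at most $3C_f h_n$ outside $V$. Therefore $|g| \leq 1$ on this disc. On $E_I$,
\[
    \log|f| \leq \tau(1+2\delta)h_n - \sigma h_n \leq (\Lambda - \sigma)h_n,
\]
so $|g| \leq \rme^{-\sigma h_n}$ there. Proposition~\ref{prop:upper} now gives
\[
    \log|f(w)| \leq \big( \Lambda + A|w-\xi| - c_1\sigma D/2 \big) h_n.
\]
As $w \to \xi$, we have $h_n/H(w) \to 1$, and hence $\tau \leq (\tau+\delta)(1+2\delta) - c_1\sigma D/2$. This is impossible for small $\delta$.

\emph{(b) implies (a).} Since $\bbT$ is compact, $T(f) = T^\xi(f)$ for some $\xi \in \bbT$. Then $T(f) = T_E^\xi(f) \leq T_E(f) \leq T(f)$.

\emph{(a) implies (c).} Suppose that $D = 0$. Then there is $\delta \in (0,1]$ such that, for infinitely many $n$, some $I \in \calD_n$ satisfies $C_1\omega(I,\delta) \leq 1/100$. For such an arc, take $g$ and $w$ from Proposition~\ref{prop:lower}. Put $m = m(n,\delta)$, $K := 1/(2\delta)$ and $\ell := \lceil 2^n h_n \rceil$, and define
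\[
    q(z) := \frac{|I|}{|I| + 1 - \overline{\zeta_I} z}, \qquad f_I(z) := z^\ell g(z) \exp\Big( h_n \big( K + 2q(z) - \tfrac32 \big) \Big).
\]
Since $\Re(1 - \overline{\zeta_I}z) \geq 0$, we have $|q(z)|^2 \leq |I|^2/(|I|^2 + |z-\zeta_I|^2)$. Outside $S_I$, we have $|z - \zeta_I| \geq |I|$. It follows that
\begin{equation}\label{eq:peak}
    2\Re q - \tfrac32 \leq \tfrac12 \text{ on } \bbD, \qquad 2\Re q - \tfrac32 \leq 0 \text{ on } \bbD \setminus S_I.
\end{equation}

We estimate $f_I$ in three regions, for large $n$. Let $s_n := 1 - (K+1)2^{-n}$.
\begin{enumerate}
    \item If $|z| \leq s_n$, then $\ell\log|z| \leq -(K+1)h_n$, so $\log|f_I(z)| \leq 0$.
    \item If $s_n < |z| < r_{m+1}$, then $h_n \leq (1+o(1))H(z)$ by \eqref{eq:slow}. Hence $\log|f_I(z)| \leq (K+\frac12)h_n \leq (K+1)H(z)$. If in addition $z \in E$, then $z \in E_I$ or $z \notin S_I$. In either case, \eqref{eq:peak} and the bounds on $g$ give
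    \[
        \log|f_I(z)| \leq Kh_n \leq (K + \tfrac1{20})H(z).
    \]
    \item If $|z| \geq r_{m+1}$, then $H(z) > (1+\delta)h_n$. By the choice of $K$,
    \[
        \log|f_I(z)| \leq (K+\tfrac12)h_n = K(1+\delta)h_n \leq KH(z).
    \]
\end{enumerate}

Finally, write $w = (1-t)\zeta_I$, where $|I|/16 \leq t \leq |I|/8$. Then $q(w) \geq 8/9$ and $\ell\log|w| \geq -\ell t/(1-t) \geq -(h_n+1)/7$. Since $H(w) \leq h_{n+4} = (1+o(1))h_n$, we obtain, for large $n$,
\[
    \log|f_I(w)| \geq \Big( K + \frac{5}{18} - \frac17 - \frac1{100} \Big)h_n - \frac17 \geq \Big( K + \frac1{10} \Big)H(w).
\]
Lemma~\ref{lem:condensation}, with $p = K + \frac1{20}$, $p' = K + \frac1{10}$ and $P = K+1$, shows that $E$ is not sampling.

\emph{(c) implies (d).} Fix $\delta, M > 0$ and a positive integer $s$. Choose $\eta > 0$ with $(1+2\eta)^s \leq 1+\delta$, and define $n_0 := n$ and $n_{i+1} := m(n_i,\eta)+1$. For large $n$, we have $h_{n_{i+1}} \leq (1+2\eta)h_{n_i}$ for all $i$, and $\omega(J,\eta) \geq D/2$ for every arc $J$ of generation at least $n$. In particular,
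\[
    W_{n,\delta} \geq \sum_{i=0}^{s-1} W_{n_i,\eta}.
\]
The function $W_{n_i,\eta}$ is constant on the arcs of generation $n_{i+1}$. Since $\rme^{-x} \leq 1 - \frac12\min\{1,x\}$ for $x \geq 0$, the average of $\exp(-W_{n_i,\eta})$ over any arc of generation $n_i$ is at most $1 - D/4$. Averaging successively for $i = s-1, \dots, 0$ shows that the average of $\exp(-W_{n,\delta})$ over any $I \in \calD_n$ is at most $(1-D/4)^s$. By Markov's inequality, the upper limit of the maximum in (d) is at most $\rme^M(1-D/4)^s$. Now let $s \to \infty$.

\emph{(d) implies (c).} Taking $M = 1$ in (d) gives $D = 1$.
\end{proof}

\subsection{Discrete subsets, rings and circles}\label{sec:rings}

If we keep only a largest resolved subset of $E$ in each box, then the numbers $N_E(J)$ do not change. Together with \eqref{eq:Nbound}, this gives the following.

\begin{corollary}\label{cor:discrete}
Every sampling set for $A_H$ contains a sampling sequence with at most $Ch_k$ points in each Whitney box of generation $k$, where $C$ is an absolute constant.
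\end{corollary}

For symmetric sets, the criterion reduces to a numerical condition.

\begin{corollary}\label{cor:rings}
\begin{enumerate}
    \item Let $\nu_k \geq 0$ be integers, and let $E$ consist of $2^k\nu_k$ equally spaced points on $|z| = r_k$ for each $k \geq 1$. Then $E$ is sampling for $A_H$ if and only if, for every $\delta > 0$,
    \[
        \lim_{n \to \infty} \sum_{k=n}^{m(n,\delta)} \min\{1, \nu_k/h_k\} = \infty.
    \]
    \item Let $R_j$ increase to $1$. The union of the circles $|z| = R_j$ is sampling for $A_H$ if and only if $H(R_{j+1})/H(R_j) \to 1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first item, it suffices to show that $N_E(J) \eqsim \min\{\nu_k,h_k\}$ for $J \in \calD_k$. The upper bound follows from \eqref{eq:Nbound}. For the lower bound, let $1 \leq s \leq \nu_k$. By taking every $\lfloor \nu_k/s \rfloor$-th point, we find $a_1,\dots,a_s \in E \cap Q_J$ with $\rho(a_i,a_j) \geq c|i-j|/s$, where $c \in (0,1)$ is absolute. Hence
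\[
    \sum_{j \neq i} G(a_i,a_j) \leq 2\sum_{l=1}^s \log\frac{s}{cl} \leq Cs.
\]
These points form a resolved set if $s = 1$ or $s \leq h_k/C$, which proves the lower bound.

For the second item, the same computation shows that $N_E(J) \eqsim h_k$ if one of the circles meets $Q_J$; otherwise $N_E(J) = 0$. Thus $D_H(E) > 0$ if and only if, for every $\delta > 0$ and all large $n$, some $R_j$ lies in $[r_n, r_{m(n,\delta)+1})$. Since $h_{k+1}/h_k \to 1$, this is equivalent to $H(R_{j+1})/H(R_j) \to 1$.
\end{proof}

For $A^{-\infty}$, the second item recovers the theorem on circles from \cite{HKP}.

\subsection{The case of several variables}

Let $\Omega \subset \bbC^d$ be a bounded pseudoconvex domain with $C^2$ boundary, and write $\Delta(z) := \operatorname{dist}(z,\partial\Omega)$. After a dilation, we may assume that $\Delta \leq 1/2$. The algebra $A^{-\infty}(\Omega)$, types and sampling sets are defined using $\log(1/\Delta)$ in place of $H$.

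For $E \subset \Omega$, let $\widetilde E$ be the union of the open balls with centre $\lambda \in E$ and radius $\Delta(\lambda)^2$. For $w \in \Omega$ and $\delta > 0$, put
\begin{align*}
    O_\delta(w) &:= \{ z \in \widetilde E : \Delta(w)^{1+\delta} < \Delta(z) < \Delta(w)^{1-\delta} \}, \\
    \omega_\delta(w) &:= \sup_\phi |\{ \zeta \in \bbT : \phi(\zeta) \in O_\delta(w) \}|,
\end{align*}
where the supremum is over all analytic discs $\phi$ in $\Omega$ with $\phi(0) = w$.

\begin{theorem}\label{thm:several}
For $E \subset \Omega$, the following are equivalent.
\begin{enumerate}
    \item[(a)] $E$ is a sampling set for $A^{-\infty}(\Omega)$.
    \item[(b)] $\inf_{\delta > 0} \liminf_{w \to \partial\Omega} \omega_\delta(w) > 0$.
    \item[(c)] $\lim_{w \to \partial\Omega} \omega_\delta(w) = 1$ for every $\delta > 0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thickening a set by polynomially small balls is a familiar device. It appears in the Stahl--Totik criteria for regular measures \cite{ST}, and a thickening by hyperbolic discs relates Seip's densities to harmonic measure in \cite{OS}. Our use of Theorem~\ref{thm:OT} follows Demailly's approximation of plurisubharmonic functions \cite{Demailly}.
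\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
Take $\psi$ and $\eta$ from Theorem~\ref{thm:DF}, and define $L$ by $\psi = -\rme^{-\eta L}$. After multiplying $\psi$ by a small positive constant, we have $L \geq 1$. Since $L = \log(1/\Delta) + O(1)$, types can be computed with $L$. We write $t := L(w)$, and all constants below are independent of $w$. Clearly, (c) implies (b).

\emph{(b) implies (a).} Let $c > 0$ be the infimum in (b). Let $f \in A^{-\infty}(\Omega)$ be non-zero. By the maximum principle, $\tau := T(f) \geq 0$. Suppose that $T_E(f) < \tau$. Cauchy's estimates give $|\nabla f| \leq C\Delta^{-\tau-3/2}$. Thus $|f(z)| \leq |f(\lambda)| + C\Delta(\lambda)^{1/2-\tau}$ whenever $|z-\lambda| < \Delta(\lambda)^2$, and so
\[
    T_{\widetilde E}(f) \leq \max\{ T_E(f), \tau - 1/2 \} < \tau - 2\sigma
\]
for some $\sigma > 0$.

Fix $\delta \in (0,1/8]$, and put $\Lambda := (\tau+\delta)(1+2\delta)$ and $\Omega' := \{ L < (1+2\delta)t \}$. For large $t$, we have $\log|f| \leq \Lambda t$ on the closure of $\Omega'$. On $O_\delta(w)$, we have $t/2 \leq L \leq (1+\delta)t + C$. Hence $O_\delta(w) \subset \Omega'$, and
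\[
    \log|f| \leq (\tau - 2\sigma)L \leq (\Lambda - \sigma)t \qquad \text{on } O_\delta(w).
\]

The plurisubharmonic function $\beta := \rme^{\eta(1+2\delta)t}\psi$ is negative and equals $-1$ on $\partial\Omega'$. On $O_\delta(w)$, it is at most $-\rme^{\eta(\delta t - C)} \leq -\sigma t$ for large $t$. Define
\[
    v := \max\{ \log|f| - \Lambda t - 2,\ \beta \} \text{ on } \Omega', \qquad v := \beta \text{ on } \Omega \setminus \Omega'.
\]
Then $v = \beta$ near $\partial\Omega'$, so $v$ is plurisubharmonic on $\Omega$. Moreover, $v \leq 0$ everywhere and $v \leq -\sigma t$ on $O_\delta(w)$. The sub-mean value inequality along analytic discs gives $v(w) \leq -\sigma t\,\omega_\delta(w)$. Therefore
\[
    \log|f(w)| \leq (\Lambda - \sigma\omega_\delta(w))t + 2.
\]
Letting $w \to \partial\Omega$, we obtain $\tau \leq (\tau+\delta)(1+2\delta) - \sigma c$, which is false for small $\delta$.

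\emph{(a) implies (c).} Suppose that $\omega_\delta(w) \leq 1-\epsilon$ along a sequence of points $w \to \partial\Omega$, where $\epsilon > 0$. By monotonicity, we may assume that $\delta < 1$. For each such $w$, apply Theorem~\ref{thm:poletsky} to the indicator function of $\Omega \setminus O_\delta(w)$. We obtain a plurisubharmonic function $u$ with $0 \leq u \leq 1$, $u = 0$ on $O_\delta(w)$ and $u(w) \geq \epsilon$. Put $\kappa := \delta\epsilon/2$ and
\[
    \varphi := t\,\big( 1 + \delta u + \kappa\,\rme^{\eta t}\psi \big) = t\,\big( 1 + \delta u - \kappa\,\rme^{\eta(t-L)} \big).
\]
This function is plurisubharmonic, and $\varphi(w) \geq (1+\kappa)t$.

Define $A$ by $\kappa\rme^{\eta A} = 2$. Where $L \leq t - A$, we have $\varphi \leq 0$. Elsewhere, $\varphi \leq 2t \leq 2L + 2A$. Now let $z \in \widetilde E$ with $L(z) > t-A$. For large $t$, there are two possibilities. Either $z \in O_\delta(w)$, and then $\varphi(z) \leq t \leq L(z) + A$; or $\Delta(z) \leq \Delta(w)^{1+\delta}$, and then $\varphi(z) \leq (1+\delta)t \leq L(z) + C$. Altogether,
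\begin{equation}\label{eq:phi}
    \varphi \leq 2L + C \text{ on } \Omega, \qquad \varphi \leq L + C \text{ on } \widetilde E.
\end{equation}

Let $K := (2d+1)/\kappa$, and let $f_w$ be given by Theorem~\ref{thm:OT} for the weight $K\varphi$. The mean value inequality for $|f_w|^2$ on a ball $B \subset \Omega$ with centre $z$ and radius $r$ yields
\[
    \log|f_w(z)| \leq d\log(1/r) + K\sup_B \varphi + C.
\]
We take $r = \Delta(z)/2$ for general $z$ and $r = \Delta(z)^2$ for $z \in E$. By \eqref{eq:phi},
\[
    \log|f_w| \leq (2K+d)L + C \text{ on } \Omega, \qquad \log|f_w| \leq (K+2d)L + C \text{ on } E.
\]
On the other hand, $\log|f_w(w)| = K\varphi(w) \geq (K+2d+1)L(w)$. By Lemma~\ref{lem:condensation}, $E$ is not sampling.
\end{proof}

\subsection{On counterexamples to simpler criteria}\label{sec:counter}

We return to $A^{-\infty}$ in the disc and show that neither of the two main features of Theorem~\ref{thm:intro} can be dropped.

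\begin{example}[Counting points is not enough]
Fix $\epsilon > 0$. Suppose that, for all $k \geq 1$ and $J \in \calD_k$, the set $E \cap Q_J$ is a non-empty open disc of $\rho$-diameter at most $2^{-\epsilon k}$. By \eqref{eq:resolved}, the numbers $N_E(J)$ are bounded by a constant $C_\epsilon$. Thus $W_{n,\delta} \lesssim C_\epsilon\delta + o(1)$ and $D_H(E) = 0$. So $E$ is not sampling, although each box contains infinitely many of its points. In contrast, Corollary~\ref{cor:rings} shows that $\nu_k$ equally spaced points per box suffice whenever $\nu_k \to \infty$, however slowly.
\end{example}

For a sequence $E$ whose intersection with each box is resolved, the mean of $W_{n,\delta}$ over $I$ is, for $\delta \leq 1$, comparable to
\[
    \frac{1}{n|I|} \sum_{a \in E_I} (1-|a|).
\]
Normalised Blaschke sums of this kind underlie the densities of Korenblum and Seip. By Theorem~\ref{thm:main}, the means of $W_{n,\delta}$ must diverge if $E$ is sampling. The converse fails.

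\begin{proposition}\label{prop:mean}
There is a set $E$ that is not sampling for $A^{-\infty}$ and satisfies, for every $\delta \in (0,1]$ and all sufficiently large $n$,
\[
    \min_{I \in \calD_n} \frac{1}{|I|}\int_I W_{n,\delta} \gtrsim \delta\sqrt n.
\]
\end{proposition}

\begin{proof}
Label the dyadic arcs by their binary digits. For $j \geq 2$, let $s_j := \lceil \log_2 j \rceil$. Call an arc of generation $j^2 + s_j$ \emph{marked at stage $j$} if its last $s_j$ digits are zero. Let $E$ be the union of the Carleson boxes over all marked arcs. If $J \in \calD_k$ is contained in a marked arc, then $N_E(J) \eqsim h_k$, by the proof of Corollary~\ref{cor:rings}. Otherwise, $N_E(J) = 0$.

Let $I \in \calD_n$ and $j := \lceil \sqrt n \rceil$. The arcs marked at stage $j$ have generation $n + O(\sqrt n)$ and cover a proportion $2^{-s_j} \geq 1/(2j)$ of $I$. On them, $W_{n,\delta} \gtrsim \delta n$ for large $n$. This proves the lower bound.

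Now let $I \in \calD_n$ be the arc all of whose digits are one. It meets no arc marked at a stage $j$ with $j^2 < n$. Hence, on $I$, the function $W_{n,\delta}$ vanishes outside the arcs marked at the stages $j$ with $n \leq j^2 \leq m(n,\delta)$. It follows that
\[
    \omega(I,\delta) \leq \sum_{n \leq j^2 \leq m(n,\delta)} \frac1j \longrightarrow \frac12\log(1+\delta) \qquad (n \to \infty).
\]
Therefore $D_H(E) = 0$, and $E$ is not sampling by Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
As in Corollary~\ref{cor:discrete}, the set in Proposition~\ref{prop:mean} may be replaced by a sequence whose intersection with each box is resolved. The ring set with $\nu_k = \lfloor \log k \rfloor$ is sampling, and its means are only of order $\delta\log n$. So a non-sampling sequence can have much larger means than a sampling one, for each fixed $\delta$ and over every sufficiently small dyadic arc.
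\end{remark}

\end{document}
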